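# General systems of linear forms: a short proof of near-orthogonality

Claude

*Autonomous unpublished manuscript*

**Abstract.** Counting linear patterns in $\mathbb F_p^n$ by higher-order Fourier analysis requires the joint distribution of pseudorandom polynomials evaluated at linear forms. The near-orthogonality theorem of Hatami, Hatami and Lovett determines this distribution for every prime $p$ and every system of forms. We give a short, self-contained proof of it, with the same bound. Their reduction of the forms to a normal form is replaced by one extension of a character of a finite Abelian group.

We also recover their resolution of the Gowers–Wolf conjecture on true complexity, and show that its asymmetric strengthening fails for $p=2$.

## 1 Introduction

Many questions in additive combinatorics and property testing concern averages
$$
\mathbf E_{X\in(\mathbb F^n)^\ell}\big[f_1(L_1(X))\cdots f_m(L_m(X))\big],\tag{1}
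$$
where $\mathbb F=\mathbb F_p$, the $f_j$ are bounded functions and the $L_j$ are linear forms. Higher-order Fourier analysis, which began with Gowers [Gow01], treats them by replacing each $f_j$ with a combination of polynomial phases. In small characteristic the polynomials may be non-classical [TZ12]. One is left with exponential sums $\mathbf E_X[e^{2\pi iP_\Lambda(X)}]$, where
$$
P_\Lambda(X)=\sum_{i\in[C],\,j\in[m]}\lambda_{i,j}P_i(L_j(X)),\tag{2}
$$
$\Lambda=(\lambda_{i,j})$ is an integer matrix, and $P_1,\dots,P_C$ is a pseudorandom family of polynomials.

**Near-orthogonality and equidistribution.** The basic fact about these sums is that they are small unless $P_\Lambda$ vanishes identically. For a single form this goes back to Green and Tao [GT09] and Kaufman and Lovett [KL08]. Systems of forms were treated in large characteristic by Hatami and Lovett [HL11], and affine systems in every characteristic by Bhattacharyya et al. [BFHHL13]. Hatami, Hatami and Lovett [HHL16] introduced homogeneous non-classical polynomials and settled the general case. Their theorem was later used by Tidor and Zhao [TiZ19] to test linear-invariant properties.

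The proof in [HHL16] puts (2) into a normal form by three nested rewriting procedures. It then picks an extremal linear form and designs a list of derivatives that kills all the others. We prove the theorem (Theorem 3.6) with no rewriting, no ordering of the forms, and no need to isolate one of them.

**Dividing the coefficients by $p$.** Let $P$ have degree $r$, and differentiate $\sum_j\lambda_jP(L_j(X))$ a total of $r$ times, each time in one of the variables $x_1,\dots,x_\ell$. The result is the top derivative of $P$ multiplied by an entry of the tensor $\sum_j\lambda_jL_j^{\otimes r}$. If this tensor is nonzero over $\mathbb F$, Cauchy–Schwarz bounds the exponential sum. This step (Lemma 4.2) is not new. The role of tensor powers was found by Gowers and Wolf [GW10, GW11], and Cauchy–Schwarz is used in this way in [BFHHL13, HHL16]. The closest version is that of Kazhdan and Ziegler [KZ19], who treat classical polynomials and, as we do, regard $L\mapsto P(L(X))$ as a random polynomial on a small space.

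The difficulty with a non-classical $P$ is that the tensor can vanish although the sum does not. We show that one can then divide by $p$: once all forms in $\mathbb F^\ell$ are allowed, the sum equals a similar sum for some $p^sP$ whose tensor is nonzero. This is Lemma 4.1, which to our knowledge is new. Keeping track of the polynomials $P,pP,p^2P,\dots$ together is an idea of Tao and Ziegler [TZ12].

**A conjecture of Gowers and Wolf.** Gowers and Wolf predicted that the $U^{d+1}$ norm controls (1) when the tensors $L_j^{\otimes(d+1)}$ are linearly independent. This was the application in [HHL16], and Manners [Man21] has since proved it with polynomial bounds. We include the short deduction from Lemma 4.2. A stronger, asymmetric statement also appears in [HHL16], and we give a counterexample to it over $\mathbb F_2$. Neither of these supplements is used in the proof of the main theorem.

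## 2 Notation and Preliminaries

Write $|c|\in\{0,\dots,p-1\}$ for the representative of $c\in\mathbb F$. Let $\mathbb T=\mathbb R/\mathbb Z$, $\mathbb U_k=p^{-k}\mathbb Z/\mathbb Z$ and $\mathsf e(t)=e^{2\pi it}$, and let $\mathbb D$ be the closed unit disk. Numbered citations of [HHL16] refer to its arXiv version.

A *linear form* is a vector $L=(c_1,\dots,c_\ell)\in\mathbb F^\ell$. Its value at $X=(x_1,\dots,x_\ell)\in(\mathbb F^n)^\ell$ is $L(X)=\sum_tc_tx_t$. For $a\in[\ell]^r$ put $L^a=c_{a_1}\cdots c_{a_r}$, and let $L^{\otimes r}=(L^a)_{a\in[\ell]^r}$.

### 2.1 Higher-order Fourier Analysis

For $P:\mathbb F^n\to\mathbb T$ let $D_yP(x)=P(x+y)-P(x)$. For $f:\mathbb F^n\to\mathbb C$ let $\Delta_yf(x)=f(x+y)\overline{f(x)}$. The Gowers norms are given by $\|f\|_{U^d}^{2^d}=\mathbf E_{x,y_1,\dots,y_d}[\Delta_{y_1}\cdots\Delta_{y_d}f(x)]$.

**Definition 2.1 (Non-classical polynomials).** The *degree* of $P:\mathbb F^n\to\mathbb T$ is the least $d\ge0$ such that $D_{y_1}\cdots D_{y_{d+1}}P\equiv0$ for all $y_1,\dots,y_{d+1}$. A *polynomial* is a function of finite degree with $P(0)=0$. Its *depth* is the least $k\ge0$ with $p^{k+1}P=0$.

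The normalization $P(0)=0$ is that of [HHL16]. It makes $0$ the only polynomial of degree $0$. The following facts are standard (see [TZ12]), and the last one shows that the depth is finite.

**Lemma 2.2.** *Let $P$ be a polynomial of degree at most $d$, where $d\ge1$.*

(i) *The function $\partial_dP(y_1,\dots,y_d):=D_{y_1}\cdots D_{y_d}P(x)$ is independent of $x$ and additive in each $y_t$. Hence it is an $\mathbb F$-multilinear map into $\mathbb U_1$.*

(ii) *If $pP=0$, then $P=|q|/p$ for a unique ordinary polynomial $q$ over $\mathbb F$ with all exponents below $p$. The total degree of $q$ is at most $d$.*

(iii) $\deg(pP)\le\max(d-p+1,0)$.

*Proof.* (i) Any further derivative vanishes, and $D_{y+y'}=D_y+D_{y'}+D_yD_{y'}$.

(ii) Every function $\mathbb F^n\to\mathbb F$ is uniquely a polynomial with exponents below $p$. Take a term $\alpha\prod_tx_t^{b_t}$ of $q$ of largest total degree, and differentiate $q$ exactly $b_t$ times along the $t$-th basis vector, for each $t$. This leaves $\alpha\prod_tb_t!\ne0$, so $\sum_tb_t\le d$.

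(iii) Expanding $(1+D_y)^p=1$ gives $(1+N)D_y(pP)=-D_y^pP$, where $N$ is an integer polynomial in $D_y$ without constant term. Thus $D_y(pP)=-(1-N+N^2-\cdots)D_y^pP$, a finite sum. It has degree at most $d-p$ if $d\ge p$, and vanishes otherwise. ∎

### 2.2 Polynomial Factors

**Definition 2.3 (Uniform factor).** A *polynomial factor* is a tuple $\mathcal B=(P_1,\dots,P_C)$ of nonzero polynomials on $\mathbb F^n$. It is *$\varepsilon$-uniform* if, for all integers $\gamma_1,\dots,\gamma_C$ with $r:=\max_i\deg(\gamma_iP_i)\ge1$,
$$
\Big\|\mathsf e\Big(\sum_i\gamma_iP_i\Big)\Big\|_{U^r}<\varepsilon .
$$

### 2.3 Decomposition Theorems

The next two results are needed only for the application in Section 4.3. Here $\mathbf E[f|\mathcal B]$ is obtained by averaging $f$ over the joint level sets of $P_1,\dots,P_C$.

**Theorem 2.4** ([TZ12]; see also [BFHHL13]). *Given $m\ge1$, $\tau>0$ and a non-increasing $\eta:\mathbb N\to(0,1]$, there is a $C_0$, independent of $n$, with the following property. For all $f_1,\dots,f_m:\mathbb F^n\to\mathbb D$ there is an $\eta(C)$-uniform factor $\mathcal B$, consisting of $C\le C_0$ polynomials of degree at most $m$, such that $\|f_j-\mathbf E[f_j|\mathcal B]\|_{U^{m+1}}\le\tau$ for all $j$.*

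**Lemma 2.5** ([GT10]; see also [GW10]). *If the $L_j$ are nonzero and pairwise non-proportional, and the $f_j$ take values in $\mathbb D$, then (1) has absolute value at most $\min_j\|f_j\|_{U^{m+1}}$.*

## 3 Main Results

### 3.1 Homogeneous Polynomials

**Definition 3.1 (Homogeneity [HHL16]).** A polynomial $P$ is *homogeneous* if it has *multipliers*, that is, integers $(\sigma_c)_{c\in\mathbb F}$ with $P(cx)=\sigma_cP(x)$ for all $c$ and $x$.

The next lemma is an explicit form of [HHL16, Remark 3.2 and Lemma 3.3]. We prove it in Section 4.1.

**Lemma 3.2.** *Let $P\ne0$ be homogeneous of degree $d$ and depth $k$. Any multipliers of $P$ satisfy $\sigma_c\equiv|c|^d\pmod p$. Moreover, $P(cx)=|c|^{dp^k}P(x)$.*

For $X\in(\mathbb F^n)^\ell$, define a polynomial on the space of linear forms by
$$
P_X:\mathbb F^\ell\to\mathbb T,\qquad P_X(L)=P(L(X)).
$$
The evident constraints on $P_X$ define a group.

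**Definition 3.3.** For a homogeneous $P\ne0$ with multipliers $\sigma_c$, let $H(P)$ be the group of polynomials $Q:\mathbb F^\ell\to\mathbb T$ such that
$$
Q(cL)=\sigma_cQ(L)\ \text{ for all }c,L,\qquad \deg(p^sQ)\le\deg(p^sP)\ \text{ for all }s\ge0 .
$$

Since $L\mapsto L(X)$ is linear, $P_X\in H(P)$ for every $X$. If $P$ has depth $k$, the case $s=k+1$ shows that every $Q\in H(P)$ takes values in $\mathbb U_{k+1}$. So $H(P)$ is a finite $p$-group. It does not depend on the choice of multipliers, as these are unique modulo $p^{k+1}$.

### 3.2 Strong Near-Orthogonality

Fix an arbitrary system $\mathcal L=(L_1,\dots,L_m)$ of linear forms in $\ell$ variables.

**Definition 3.4 (Consistency).** For a homogeneous $P\ne0$ let
$$
\Phi_P(\mathcal L)=\{(Q(L_1),\dots,Q(L_m)):Q\in H(P)\}.
$$
Following [HHL16], let $\Phi_{d,k}(\mathcal L)$ consist of all vectors $(P'(L_1(X)),\dots,P'(L_m(X)))$, where $P'$ is homogeneous of degree $d$ and depth $k$ in any number of variables and $X$ is arbitrary. For $\Phi\subseteq\mathbb T^m$, let $\Phi^\perp$ be the set of $\lambda\in\mathbb Z^m$ with $\sum_j\lambda_j\beta_j=0$ for all $\beta\in\Phi$.

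In [HHL16] a polynomial of degree $d$ and depth $k$ is always taken to satisfy
$$
\deg(p^sP)=d-s(p-1)\qquad(0\le s\le k);\tag{3}
$$
see Remark 2.7 there. In that setting the two notions of consistency agree.

**Proposition 3.5.** *If $P\ne0$ is homogeneous of degree $d$ and depth $k$ and satisfies (3), then $\Phi_P(\mathcal L)=\Phi_{d,k}(\mathcal L)$.*

We can now state the main theorem, which does not require (3). Its proof is in Section 4.2.

**Theorem 3.6 (Near-orthogonality over linear forms).** *Let $0<\varepsilon\le1$, let $(P_1,\dots,P_C)$ be an $\varepsilon$-uniform factor of homogeneous polynomials, and define $P_\Lambda$ by (2) for an integer matrix $\Lambda$.*

- *If $(\lambda_{i,j})_{j\in[m]}\in\Phi_{P_i}(\mathcal L)^\perp$ for every $i$, then $P_\Lambda\equiv0$.*
- *Otherwise $P_\Lambda$ is non-constant and $|\mathbf E_X[\mathsf e(P_\Lambda(X))]|<\varepsilon$.*

Together with Proposition 3.5, this is all of [HHL16, Theorem 3.7], including its criterion for $P_\Lambda\equiv0$.

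**Remark 3.7.** Condition (3) is not automatic, and without it the criterion has to use $\Phi_P$ in place of $\Phi_{d,k}$. For $p=2$, consider
$$
P(z_0,\dots,z_{3N})=\frac{|z_0|}4+\frac12\sum_{t=1}^N|z_{3t-2}z_{3t-1}z_{3t}|.
$$
It is homogeneous of degree $3$ and depth $1$, while $2P$ is linear. It forms an $\varepsilon$-uniform factor for large $N$, since $\|\mathsf e(2P)\|_{U^1}=0$ and $\|\mathsf e(\pm P)\|_{U^3}=\|(-1)^{z_1z_2z_3}\|_{U^3}^N\to0$. The identity $2P(x)+2P(y)-2P(x+y)\equiv0$ holds for this $P$. It fails for $|z_1||z_2|/4$, which has the same degree and depth.

**Corollary 3.8 (Near-equidistribution).** *In the setting of Theorem 3.6, let $X$ be uniformly random. The matrix $(P_i(L_j(X)))_{i,j}$ lies in $G=\prod_i\Phi_{P_i}(\mathcal L)$, and takes each value in $G$ with probability within $\varepsilon$ of $1/|G|$.*

*Proof.* The matrix lies in $G$ because $(P_i)_X\in H(P_i)$. Every character of $G$ is given by an integer matrix $\Lambda$. By Theorem 3.6, each nontrivial character has expectation of absolute value less than $\varepsilon$. Fourier inversion on $G$ gives the claim. ∎

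### 3.3 On the Conjecture of Gowers and Wolf

**Theorem 3.9** ([HHL16]). *Suppose that $L_1^{\otimes(d+1)},\dots,L_m^{\otimes(d+1)}$ are linearly independent. For each $\varepsilon>0$ there is a $\delta>0$, independent of $n$, such that (1) has absolute value at most $\varepsilon$ whenever $f_1,\dots,f_m:\mathbb F^n\to\mathbb D$ and $\|f_1\|_{U^{d+1}}\le\delta$.*

Theorem 3.14 of [HHL16] asserts the same conclusion assuming only that $L_1^{\otimes(d+1)}$ is outside the span of the other tensors. That is true in large characteristic [HL11], but not for every prime. The following example also refutes the case $p=2$ of [Man21, Conjecture 1.1.7].

**Proposition 3.10.** *For $p=2$ there is a system of $37$ forms with two properties. First, $L_1^{\otimes2}$ is outside the span of the other $L_j^{\otimes2}$. Second, for every even $n$ there are $f_j:\mathbb F^n\to\mathbb D$ with $\|f_1\|_{U^2}=2^{-n/4}$ for which (1) equals $1$.*

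## 4 Main Proofs

### 4.1 Homogeneity: Proofs of Lemma 3.2 and Proposition 3.5

*Proof of Lemma 3.2.* Applying $\partial_d$ to $P(cx)=\sigma_cP(x)$ gives $|c|^d\partial_dP=\sigma_c\partial_dP$. Since $\partial_dP$ has order $p$, we get $\sigma_c\equiv|c|^d\pmod p$. Consequently $\sigma_c^{p^k}\equiv|c|^{dp^k}\pmod{p^{k+1}}$, and
$$
P(cx)=P(c^{p^k}x)=\sigma_c^{p^k}P(x)=|c|^{dp^k}P(x).\qquad∎
$$

*Proof of Proposition 3.5.* Let $P'$ be homogeneous of degree $d$ and depth $k$. It has the same multipliers as $P$ by Lemma 3.2. Also $\deg(p^sP')\le\deg(p^sP)$ for all $s$, by Lemma 2.2(iii) and (3). So every $P'_X$ lies in $H(P)$.

Conversely, let $Q\in H(P)$. Then $P'(x,z)=P(x)+Q(z)$ is homogeneous of degree $d$ and depth $k$ on $\mathbb F^n\times\mathbb F^\ell$. If $X$ lists the standard basis of $\{0\}\times\mathbb F^\ell$, then $P'_X=Q$. ∎

### 4.2 Near-orthogonality: Proof of Theorem 3.6

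A *weight* is a function $\mu:\mathbb F^\ell\to\mathbb Z$. For $Q:\mathbb F^\ell\to\mathbb T$ write $\langle\mu,Q\rangle=\sum_L\mu(L)Q(L)$. We use the elementary fact that a homomorphism to $\mathbb T$ extends from any subgroup of a finite Abelian group to the whole group.

**Lemma 4.1 (Division).** *Let $P\ne0$ be homogeneous, and let $\lambda$ be a weight such that $\langle\lambda,\cdot\rangle$ is not identically zero on $H(P)$. Then there are $s\ge0$ and a weight $\mu$ such that $r:=\deg(p^sP)\ge1$,*
$$
\langle\lambda,Q\rangle=\langle\mu,p^sQ\rangle\ \text{ for all }Q\in H(P),\qquad\text{and}\qquad\sum_L\mu(L)L^{\otimes r}\ne0\ \text{ over }\mathbb F .
$$

*Proof.* Choose $Q_0\in H(P)$ of smallest order subject to $\langle\lambda,Q_0\rangle\ne0$, and let that order be $p^{s+1}$. Then $\langle\lambda,Q\rangle=0$ for every $Q\in H(P)$ with $p^sQ=0$. Hence
$$
p^sQ\longmapsto\langle\lambda,Q\rangle
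$$
is a well-defined homomorphism $p^sH(P)\to\mathbb T$. Extend it to the group of all functions $\mathbb F^\ell\to\mathbb U_{k+1}$, where $k$ is the depth of $P$. Every homomorphism from that group to $\mathbb T$ is $\langle\mu,\cdot\rangle$ for some weight $\mu$. This gives the identity.

The polynomial $p^sQ_0$ has order $p$, and its degree is at most $r$ by the definition of $H(P)$. Thus $r\ge1$, and $p^sQ_0=|q|/p$ as in Lemma 2.2(ii), with $\deg q\le r$ and $q(0)=0$. Since $\langle\mu,p^sQ_0\rangle=\langle\lambda,Q_0\rangle\ne0$, we have
$$
\sum_L\mu(L)q(L)\ne0.\tag{4}
$$
The multipliers of $P$ are also multipliers of $p^sP$, so Lemma 3.2 gives $\sigma_c\equiv|c|^r\pmod p$. Therefore $q(cL)=c^rq(L)$ for all $c\in\mathbb F$. Comparing coefficients, each monomial of $q$ has degree congruent to $r$ modulo $p-1$, and this degree lies between $1$ and $r$. As $t^p=t$ on $\mathbb F$, we can raise the degree of the monomial to exactly $r$ without changing its values. So $q$ is a linear combination of the functions $L\mapsto L^a$ with $a\in[\ell]^r$. By (4), one of these has $\sum_L\mu(L)L^a\ne0$. ∎

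**Lemma 4.2 (Differentiation).** *Let $(P_1,\dots,P_C)$ be an $\varepsilon$-uniform factor and let $\emptyset\ne I\subseteq[C]$. For $i\in I$, let $R_i=p^{s_i}P_i$ with $s_i\ge0$, and let $\mu_i$ be a weight. Suppose that $R_{i_0}$ has the largest degree $r\ge1$ among the $R_i$, and that $\sum_L\mu_{i_0}(L)L^{\otimes r}\ne0$. Then*
$$
F(X)=\sum_{i\in I}\sum_L\mu_i(L)R_i(L(X))\qquad\text{satisfies}\qquad|\mathbf E_X[\mathsf e(F(X))]|<\varepsilon .
$$

*Proof.* Pick $a\in[\ell]^r$ with $\sum_L\mu_{i_0}(L)L^a\ne0$. Let $\gamma_i\in\{0,\dots,p-1\}$ represent $\sum_L\mu_i(L)L^a$, and put $R=\sum_{i\in I}\gamma_iR_i$.

Let $D^{(b)}_y$ denote the derivative in the variable $x_b$ in direction $y$. If $W$ is a $\mathbb T$-valued function of $X$ and possibly other variables, Cauchy–Schwarz gives
$$
|\mathbf E[\mathsf e(W)]|^2\le\mathbf E\Big[\big|\mathbf E_{x_b}[\mathsf e(W)]\big|^2\Big]=\mathbf E\big[\mathsf e(D_y^{(b)}W)\big],\tag{5}
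$$
where unmarked expectations are over all variables present. For $L=(c_1,\dots,c_\ell)$, shifting $x_b$ by $y$ shifts $L(X)$ by $c_by$. So by Lemma 2.2(i),
$$
D^{(a_1)}_{y_1}\cdots D^{(a_r)}_{y_r}F(X)=\sum_{i\in I}\sum_L\mu_i(L)\,L^a\,\partial_rR_i(y_1,\dots,y_r)=\partial_rR(y_1,\dots,y_r).
$$
Applying (5) $r$ times, we obtain
$$
|\mathbf E[\mathsf e(F)]|^{2^r}\le\mathbf E[\mathsf e(\partial_rR)]=\|\mathsf e(R)\|_{U^r}^{2^r}.
$$
Since $\gamma_{i_0}$ is prime to $p$, we have $\max_{i\in I}\deg(\gamma_ip^{s_i}P_i)=r$. Uniformity now gives $\|\mathsf e(R)\|_{U^r}<\varepsilon$. ∎

*Proof of Theorem 3.6.* Define weights $\lambda_i(L)=\sum_{j:L_j=L}\lambda_{i,j}$, so that
$$
P_\Lambda(X)=\sum_i\langle\lambda_i,(P_i)_X\rangle .
$$
Let $I$ be the set of $i$ with $(\lambda_{i,j})_j\notin\Phi_{P_i}(\mathcal L)^\perp$. These are exactly the $i$ for which $\langle\lambda_i,\cdot\rangle$ is not identically zero on $H(P_i)$. As $(P_i)_X\in H(P_i)$, the terms with $i\notin I$ vanish. In particular $P_\Lambda\equiv0$ if $I$ is empty.

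Otherwise, apply Lemma 4.1 to each $i\in I$. This gives
$$
P_\Lambda(X)=\sum_{i\in I}\sum_L\mu_i(L)\,p^{s_i}P_i(L(X)),
$$
where $r_i=\deg(p^{s_i}P_i)\ge1$ and $\sum_L\mu_i(L)L^{\otimes r_i}\ne0$ for every $i\in I$. Lemma 4.2, with $i_0$ maximizing $r_i$, yields $|\mathbf E[\mathsf e(P_\Lambda)]|<\varepsilon$. Since $\varepsilon\le1$, the function $P_\Lambda$ is not constant. ∎

### 4.3 The Gowers–Wolf Conjecture: Proof of Theorem 3.9

We may assume $\varepsilon\le1$. The hypothesis makes the $L_j$ nonzero and pairwise non-proportional. It also makes the $L_j^{\otimes r}$ independent for every $r\ge d+1$, because independent vectors stay independent when each is tensored with a nonzero vector.

Apply Theorem 2.4 with $\tau=\varepsilon/(2m)$ and $\eta(C)=\frac\varepsilon4p^{-m(m+1)C}$, and set $\delta=\frac\varepsilon4p^{-m^2C_0}$. By Lemma 2.5, replacing the $f_j$ one at a time by $g_j=\mathbf E[f_j|\mathcal B]$ changes (1) by at most $\varepsilon/2$ in total.

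Let $k_i$ be the depth of $P_i$, and let $N=\prod_ip^{k_i+1}\le p^{mC}$. Fourier expansion on $\prod_i\mathbb U_{k_i+1}$ gives
$$
g_j=\sum_\gamma b_j(\gamma)\chi_\gamma,\qquad\chi_\gamma=\mathsf e\Big(\sum_i\gamma_iP_i\Big),\qquad 0\le\gamma_i<p^{k_i+1},\qquad|b_j(\gamma)|\le1 .
$$
The average for the $g_j$ thus splits into $N^m$ terms. Each is $\mathbf E[\mathsf e(P_\Lambda)]$ times a product of coefficients, one for each column of $\Lambda$. Fix a term, and let $\gamma$ be the first column of $\Lambda$.

Suppose first that $\deg(\gamma_iP_i)\le d$ for all $i$. By uniformity and the monotonicity of the Gowers norms, $|\mathbf E[\chi_{\gamma'}\overline{\chi_\gamma}]|<\eta(C)$ for $\gamma'\ne\gamma$. Also
$$
|\mathbf E[g_1\overline{\chi_\gamma}]|=|\mathbf E[f_1\overline{\chi_\gamma}]|\le\|f_1\overline{\chi_\gamma}\|_{U^{d+1}}=\|f_1\|_{U^{d+1}}\le\delta .
$$
Hence $|b_1(\gamma)|\le\delta+N\eta(C)$.

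In the remaining case, write each nonzero row of $\Lambda$ as $p^{s_i}\mu_i$ with $\mu_i\not\equiv0\pmod p$, and view $\mu_i$ as a weight supported on $\mathcal L$. Then $r=\max_i\deg(p^{s_i}P_i)\ge d+1$, so independence gives $\sum_L\mu_i(L)L^{\otimes r}\ne0$ for each of these rows. By Lemma 4.2, $|\mathbf E[\mathsf e(P_\Lambda)]|<\eta(C)$.

The terms therefore contribute at most $N^m(\delta+N\eta(C))\le\varepsilon/2$ altogether. ∎

### 4.4 The Asymmetric Statement: Proof of Proposition 3.10

On $\mathbb F_2^6$ let $q(v)=v_1v_2+v_3v_4+v_5v_6$, with polar form $B(v,w)=q(v+w)+q(v)+q(w)$. Let $S$ be the set of its $36$ zeros, and let $u=(1,\dots,1)$, so that $q(u)=1$. Take the forms
$$
L_v(X)=x_0+\sum_{t=1}^6v_tx_t\qquad(v\in S\cup\{u\}),
$$
with $L_u$ listed first. Since $q(v)$ is a fixed linear function of $L_v^{\otimes2}$, the tensor $L_u^{\otimes2}$ is outside the span of the others.

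For $t=1,2,3$, let $\Pi_t$ be the plane through $u$ on which only $v_{2t-1}$ and $v_{2t}$ vary. On $\Pi_t$ we have $q(v)=v_{2t-1}v_{2t}$, so $\Pi_t\subseteq S\cup\{u\}$. Hence the integer-valued function
$$
\lambda=\mathbf 1_S+2(\mathbf 1_{\Pi_1}+\mathbf 1_{\Pi_2}+\mathbf 1_{\Pi_3})
$$
is supported on $S\cup\{u\}$, and $\lambda(u)=6$.

We claim that the sum of $\lambda$ over any affine subspace $A$ of codimension $2$ is divisible by $4$. Such an $A$ is defined by prescribing $B(\alpha,v)$ and $B(\beta,v)$ for independent $\alpha,\beta$. A quadratic polynomial on $\mathbb F_2^4$ has $6$ or $10$ zeros if its polar form is nondegenerate, and $0$, $4$, $8$, $12$ or $16$ zeros otherwise. The form $B$ is nondegenerate on the $B$-orthogonal complement of $\{\alpha,\beta\}$ exactly when $B(\alpha,\beta)=1$. Thus $|A\cap S|\equiv2B(\alpha,\beta)\pmod4$.

Next, $A\cap\Pi_t$ is the solution set of a $2\times2$ linear system. Its size is odd exactly when the determinant $\alpha_{2t-1}\beta_{2t}+\alpha_{2t}\beta_{2t-1}$ equals $1$. The three determinants add up to $B(\alpha,\beta)$. So the planes contribute another $2B(\alpha,\beta)$ modulo $4$, which proves the claim.

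Now put $P(z)=\frac14\sum_{h=1}^{n/2}|z_{2h-1}||z_{2h}|$ and $f_v=\mathsf e(\lambda(v)P)$. For fixed $X$ and $h$, consider the set of $v\in\mathbb F_2^6$ for which coordinates $2h-1$ and $2h$ of $L_v(X)$ both equal $1$. It is a disjoint union, possibly empty, of affine subspaces of codimension $2$. By the claim, $\sum_v\lambda(v)P(L_v(X))=0$ in $\mathbb T$, so (1) equals $1$. Finally, $f_u(z)=(-1)^{\sum_hz_{2h-1}z_{2h}}$ has all its Fourier coefficients of modulus $2^{-n/2}$, so $\|f_u\|_{U^2}=2^{-n/4}$. ∎
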